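\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{Mthm}{Main Theorem.}
\renewcommand{\theMthm}{}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\pf}{\noindent{\bfseries\itshape Proof. }}
\newcommand{\qed}{\hfill Q.E.D.\medskip}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bir}{\dashrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Birational Maps of Fano Threefold Fibrations.}
\author{Claude}
\date{Autonomous unpublished manuscript}
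\maketitle

\section{Introduction.}

A family of nonsingular polarized varieties over a punctured disc may have more than one nonsingular completion. Matsusaka and Mumford proved that the special fibers are then ruled (\cite{MaMu}). Park showed that a family of del Pezzo surfaces of degree at most $4$ has at most one such completion, although these surfaces are ruled (\cite{Pa}). The surface of degree $5$ is rigid with finite automorphism group, and the remaining del Pezzo surfaces have infinite automorphism groups. Thus a del Pezzo surface can be exchanged in some family exactly when it has infinitely many automorphisms.

In this paper we solve the same problem for every nonsingular Fano threefold. Two further phenomena appear, and one of them is confined to a single deformation family.

Put $\cO=\CC[[t]]$, $K=\CC((t))$ and $T=\Spec\cO$. A \emph{Fano fibration} is a smooth projective scheme $X$ over $T$ with connected fibers and ample $-K_X$. Its generic and special fibers are denoted by $X_K$ and $S_X$. A \emph{birational map} $\phi:X\bir Y$ of Fano fibrations always means an isomorphism $X_K\to Y_K$ over $K$. We call a nonsingular Fano variety $S$ \emph{transformable} if there is such a map which is not biregular and has $S_X\cong S$. The $105$ deformation families of Fano threefolds are numbered as in \cite{CPS}, following \cite{IP} and \cite{MM1}.

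\begin{Mthm}
A nonsingular Fano threefold $S$ is transformable if and only if at least one of the following holds.
\begin{enumerate}
\item The group $\Aut(S)$ is infinite.
\item There is a $\mathbb{G}_m$-equivariant smooth family of Fano threefolds over $\mathbb{A}^1$ whose fiber over $1$ is $S$ and whose fiber over $0$ is not isomorphic to $S$.
\item The threefold $S$ is the blow-up of a nonsingular quadric $Q\subset\PP^4$ along an elliptic quartic curve lying in a tangent hyperplane of $Q$.
\end{enumerate}
\end{Mthm}

As a consequence, Park's theorem holds for exactly $41$ of the $105$ families. Equivalently, exactly these families have a separated moduli stack. They are
\[
\begin{gathered}
1.1,\dots,1.9,\quad 1.11,\dots,1.14,\quad 2.1,\dots,2.19,\quad 2.25,\\
3.1,\dots,3.4,\quad 3.6,\quad 3.7,\quad 3.11,\quad 4.1.
\end{gathered}\tag{$*$}
\]
There are $42$ families in which every member has finite automorphism group. The one missing from $(*)$ is $2.23$, which contains the threefolds of case 3. So finiteness of all the automorphism groups in a family does not imply separatedness.

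Park's method compares log canonical thresholds of anticanonical divisors on the two special fibers. These are often too small in dimension three, for instance whenever $-K_S$ is divisible by $2$. Later, Benoist proved separatedness for nonsingular complete intersections other than quadrics (\cite{Be}), and Javanpeykar and Loughran treated several families of Fano threefolds of Picard number one (\cite{JL}). The theorem of Blum and Xu (\cite{BX}) gives separatedness for any family whose members are all uniformly K-stable. By Abban and Zhuang (\cite{AZ}) this applies to twelve families of Picard number one, and we use that result. It also applies to some other families in $(*)$ (see \cite{ACC}), which we handle without K-stability. Note that the Main Theorem puts no stability condition on the other special fiber $S_Y$.

The closest earlier classification is that of Fano threefolds with infinite automorphism group, by Cheltsov, Przyjalkowski and Shramov (\cite{CPS}). We use their list. We also adapt to pairs of fibrations their use of curves of positive genus and of discriminant curves. Our proof depends on the classification of Fano threefolds, and it gives no general criterion in higher dimension.

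We add some notation. For schemes flat over $T$ with identified generic fibers, $B=B'$ means that the identification extends to an isomorphism. This can be checked after a base change $t\mapsto t^m$. If $V$ and $V'$ are $\cO$-lattices in the same $K$-vector space, there is a basis $e_i$ of $V$ such that the $t^{w_i}e_i$ form a basis of $V'$. We call the $w_i$ the \emph{exponents} of the pair. They are all equal exactly when the lattices are proportional. Finally, $Q$ is the nonsingular quadric threefold, $V_d$ is a del Pezzo threefold of degree $d\le5$, and $W\subset\PP^2\times\PP^2$ is the flag threefold. Descriptions of the families and of their extremal contractions are taken from \cite{IP}, \cite{MM1} and \cite{MM2}.

\section{Birational maps and contractions.}

In this section $\phi:X\bir Y$ is a birational map of Fano fibrations of relative dimension three. We use it to identify $X_K$ with $Y_K$. The threefolds $S_X$ and $S_Y$ lie in the same deformation family.

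Since $H^1(\cO_{S_X})=H^2(\cO_{S_X})=0$, restriction identifies $\Pic(X)$ with $\Pic(S_X)$. It also identifies $\Pic(X)$ with $\Pic(X_K)$, and this remains true after base change. By Wi\'sniewski's theorem the nef cone is locally constant in a smooth family of Fano varieties (\cite{Wi}). Hence the Picard groups, intersection forms and nef cones of $S_X$ and $S_Y$ are identified.

Let $L$ be a nef class. By Kodaira vanishing the ring $\bigoplus_mH^0(X,mL)$ is free over $\cO$ and reduces to the section ring of $L$ on $S_X$. The same holds on $Y$. Thus a contraction of $S_X$ determines contractions
\[ f:X\to B,\qquad f':Y\to B',\qquad B_K=B'_K, \]
where $B$ and $B'$ are flat over $T$. Their special fibers are the contractions of $S_X$ and $S_Y$ given by the same face of the nef cone.

\begin{Lem}\label{extend}
\begin{enumerate}
\item Suppose that $S_X\to S_B$ is the blow-up of a nonsingular irreducible curve on a nonsingular Fano threefold. Then $B$ and $B'$ are Fano fibrations, and $f$, $f'$ are the blow-ups of relative curves $C$, $C'$ which are smooth over $T$ and satisfy $C_K=C'_K$.
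\item Suppose that $S_X\to S_B$ is an extremal conic bundle over $\PP^2$ or $\PP^1\times\PP^1$. Then $B$ and $B'$ are abstractly isomorphic to $S_B\times T$, and $f$, $f'$ are conic bundles. Their discriminants $\Delta$, $\Delta'$ are flat families of reduced nodal curves with $\Delta_K=\Delta'_K$.
\end{enumerate}
\end{Lem}
\pf
1. Let $E_0\subset S_X$ be the exceptional divisor, and let $L$ be the pull-back of an ample class on $B$. We have $H^1(S_X,\cO(E_0))=0$, so $E_0$ extends to a relative divisor $E$ on $X$. Let $E'_0$ be the special fiber of the closure of $E_K$ in $Y$. Then
\[L^3>0,\qquad L^2\cdot E'_0=0,\qquad -K_{S_Y}\cdot L\cdot E'_0>0.\]
By Mori's classification of extremal contractions (\cite{Mo}), $S_Y\to S_{B'}$ is the blow-up of a nonsingular curve on a nonsingular threefold. Its exceptional divisor is $E'_0$, since this class is primitive.

So $B$ and $B'$ are smooth over $T$. The higher direct images of $\cO_{S_X}(-E_0)$ on $S_B$ vanish. Therefore $f_*\cO_X(-E)$ commutes with base change and is the ideal of a smooth relative curve $C$. By Nakayama's lemma this ideal generates $\cO_X(-E)$. The resulting morphism from $X$ to the blow-up of $C$ is an isomorphism on special fibers, hence an isomorphism. The same applies to $Y$.

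The pull-backs of $-K_B$ and $-K_{B'}$ agree on $X_K$. The first lies in the relative interior of our face of the nef cone. So does the second, and thus $-K_{B'}$ is ample.

2. By \cite{Mo}, the contraction $S_Y\to S_{B'}$ is a conic bundle over a nonsingular surface. As above, $-K_{B'}$ is ample, so $S_{B'}\cong S_B$. This surface is rigid, so both families are trivial. The morphisms $f$ and $f'$ are flat because their fibers are curves, and their discriminants commute with base change. Finally, the discriminant of a conic bundle with nonsingular total space is reduced and nodal (\cite[\S3]{Pr}).
\qed

\begin{Lem}\label{ascent}
Suppose that $B=B'$, and that we are in case 1 of Lemma~\ref{extend}, or in case 2 with $\Delta\ne\emptyset$. Then $\phi$ is biregular.
\end{Lem}
\pf
It is enough to show that $S_X$ and $S_Y$ define the same valuation. Indeed, $\phi$ is then an isomorphism in codimension one, so it identifies the anticanonical rings. In case 1 both valuations are that of $S_B$.

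In case 2 we argue as in the example on conics in \cite[\S4]{Pa}. Put $F=\CC(S_B)$. The conic bundle $S_X\to S_B$ is extremal and has a reducible fiber, so every divisor has even degree on its fibers. Hence its generic fiber $\Gamma$ has no $F$-point. If the valuations differ, the center of $S_Y$ on $X$ is a closed point of $\Gamma$. Its residue field is a finite extension of $F$ contained in $\CC(S_Y)$. Since $S_Y\to S_B$ has connected fibers, this field is $F$, a contradiction.
\qed

We next give conditions which imply $B=B'$.

\begin{Lem}\label{curve}
In case 1 of Lemma~\ref{extend}, suppose that $C_K$ has positive genus. Let $H$ be a nef class on $B$, and put $V=H^0(B,H)$ and $V'=H^0(B',H)$. Let $N$ be their rank.
\begin{enumerate}
\item If the restriction maps $V/tV\to H^0(S_C,H)$ and $V'/tV'\to H^0(S_{C'},H)$ are injective, then $V$ and $V'$ are proportional.
\item If both maps have rank at least $s$, then at least $2s-N$ exponents of the pair $V$, $V'$ coincide.
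\end{enumerate}
\end{Lem}
\pf
A curve of positive genus has at most one smooth proper model, so $C=C'$. The two extensions of $H|_{C_K}$ to $C$ differ by a multiple of the special fiber. After multiplying $V'$ by a power of $t$, we may regard them as the same line bundle $M$. In the first case both $V$ and $V'$ equal the preimage of $H^0(C,M)$ in $H^0(B_K,H)$.

In the second case take a basis $e_i$ with exponents $w_i$. If $w_i<0$, then $e_i\in tV'$, so $e_i$ vanishes on $S_C$. Hence at least $s$ exponents are nonnegative. By symmetry at least $s$ are nonpositive. Thus at least $2s-N$ are zero.
\qed

\begin{Lem}\label{disc}
In case 2 of Lemma~\ref{extend}, suppose that the discriminant is a plane curve of degree at least $4$, or has bidegree $(4,4)$ or $(2,5)$ on $\PP^1\times\PP^1$. Then $\phi$ is biregular.
\end{Lem}
\pf
The curves $\Delta$ and $\Delta'$ are semistable of genus at least $2$. They have the same stable model, because the moduli stack of stable curves is separated (\cite{DM}). Stabilization preserves sections of the dualizing sheaf. By adjunction,
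\[H^0(B,K_{B/T}+\Delta)=H^0(B',K_{B'/T}+\Delta').\]
On $\PP^2$ these lattices are, up to scalars, positive symmetric powers of the lattices of linear forms. The exponents of the latter are therefore equal, and $B=B'$. For bidegree $(4,4)$ we have $K_{B/T}+\Delta\sim(2,2)$, and the same argument applies to both factors.

For bidegree $(2,5)$ we have $K_{B/T}+\Delta\sim(0,3)$. So $B$ and $B'$ have the same second factor $P$, and the discriminants have degree $2$ over $P$. We claim that the part of $S_\Delta$ which dominates $S_P$ is irreducible. Otherwise it has a component $\Gamma\cong\PP^1$ of bidegree $(1,b)$, which meets the rest of $S_\Delta$ in
\[(K_{S_B}+S_\Delta)\cdot\Gamma+2=5\]
points. Near a node $uv=0$ of the discriminant the conic bundle has equation $ux^2+vy^2+z^2=0$ (\cite[\S3]{Pr}). Hence the double cover of $\Gamma$ which parametrizes components of fibers is branched at exactly these five points. This is impossible. The same claim holds for $\Delta'$.

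Let $A$ be the local ring of $P$ at the generic point of $S_P$. By the claim, $\Delta_A$ is the spectrum of a discrete valuation ring $\widetilde A$ which is finite over $A$ and has local parameter $t$. Being an integral closure of $A$, this ring depends only on $\Delta_K$. So $\Delta'_A=\Spec\widetilde A$ as well. Let $V$ and $V'$ be the lattices of linear forms on the first factors. Restriction to the discriminant identifies $V\otimes A$ and $V'\otimes A$ with two $\widetilde A$-lattices in the same one-dimensional space over the fraction field of $\widetilde A$. They differ by a power of $t$, so again $B=B'$. Now apply Lemma~\ref{ascent}.
\qed

When no curve of positive genus is available, we use the following condition.

\begin{Def}\label{affine}
\textnormal{A deformation family is \emph{affine} if there are a connected reductive group $G$, an affine $G$-variety $U$, and a $G$-equivariant smooth projective family $\cS\to U$ of Fano threefolds with the following properties.
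\begin{itemize}
\item (Faithfulness condition) A nontrivial one-parameter subgroup of $G$ which fixes $u\in U$ acts nontrivially on $\cS_u$.
\item (Lifting condition) For any $\phi:X\bir Y$ with fibers in the family, after a base change there are $u,u'\in U(\cO)$ and $g\in G(K)$ such that $X\cong u^*\cS$, $Y\cong u'^*\cS$, $u'=gu$, and $\phi$ is induced by $g$.
\end{itemize}}
\end{Def}

\begin{Prop}\label{git}
If $S$ is a transformable member of an affine family, then $S$ satisfies condition 1 or 2 of the Main Theorem.
\end{Prop}
\pf
The argument is the one behind the Hilbert--Mumford criterion (\cite[Chapter 2]{GIT}). Take $\phi$ which is not biregular and has $S_X\cong S$. By Iwahori's theorem $g=g_1\lambda(t)g_2$, where $g_1,g_2\in G(\cO)$ and $\lambda$ is a one-parameter subgroup. It is nontrivial because $\phi$ is not biregular. Replacing $u$ and $u'$ by $g_2u$ and $g_1^{-1}u'$, we may assume that $u'=\lambda(t)u$.

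Embed $U$ equivariantly as a closed subvariety of a representation of $G$, and write $u=\sum u_i$ according to the weights of $\lambda$. Each $t^iu_i$ is integral, so $u_i(0)=0$ for $i<0$. Hence $s\mapsto\lambda(s)u(0)$ extends to an equivariant morphism $\mathbb{A}^1\to U$. Pull back $\cS$. The fiber over $1$ is $S$, and the fiber over $0$ has infinite automorphism group by the Faithfulness condition. If these two fibers are isomorphic we get condition 1, and otherwise condition 2.
\qed

\section{Affine families of Fano threefolds.}

In this section we show that eleven families are affine. We repeatedly use that the complement of an ample divisor in a projective variety is affine. In particular this applies to any hypersurface in a Grassmannian.

We begin with Picard number one, where we need the following theorem of Mukai (\cite{Mu}). See \cite{BKM1} and \cite{BKM2} for complete proofs.

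\begin{Thm}\label{mukai}
The following holds over any algebraically closed field of characteristic zero.
\begin{enumerate}
\item The members of family $1.9$ are the transverse linear sections of codimension two of the five-dimensional adjoint variety $\Sigma\subset\PP(\mathfrak{g}_2)=\PP^{13}$. The embedding in $\Sigma$ is unique up to the action of $G_2$.
\item A member $S$ of family $1.10$ has a unique stable bundle $\cU$ of rank $3$ with $c_1(\cU)=K_S$, $H^\bullet(\cU)=0$ and $\mathrm{Ext}^{>0}(\cU,\cU)=0$. Its dual is generated by a seven-dimensional space of sections and has no higher cohomology. The kernel of $\Lambda^2H^0(\cU^*)\to H^0(\Lambda^2\cU^*)$ is a net of skew forms, and $S$ is its zero locus in $\Gr(3,7)$. Every net of skew forms with transverse zero locus arises in this way.
\end{enumerate}
\end{Thm}

\begin{Lem}\label{g10}
Family $1.9$ is affine.
\end{Lem}
\pf
Take $G=G_2$, and let $U\subset\Gr(2,14)$ be the set of pencils of hyperplanes whose base is transverse to $\Sigma$. The pairs consisting of a pencil and a point where transversality fails form an irreducible variety of dimension $23$. The dual variety of $\Sigma$ is a hypersurface (\cite{KM}), so a general tangent hyperplane section has a single node. Cutting it by a general hyperplane through the node gives an isolated singularity. Hence the complement of $U$ is irreducible of dimension $23$, and $U$ is affine.

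A nontrivial one-parameter subgroup of $G_2$ has no weight space of dimension $12$ or more in $\mathfrak{g}_2$. This gives the Faithfulness condition.

We have $H^1(T_\Sigma)=0$ by Bott's theorem. Since $T_\Sigma=\Omega^4_\Sigma(3)$, Nakano vanishing gives $H^2(T_\Sigma(-1))=H^3(T_\Sigma(-2))=0$. By the Koszul complex, $H^1(T_\Sigma|_{S_X})=0$. Therefore the embedding of $S_X$ extends to an embedding $X\subset\Sigma\times T$. The map $H^0(\Sigma,\cO(1))\otimes\cO\to H^0(X,-K_X)$ is surjective, and its kernel is a point $u\in U(\cO)$ defining $X$. We obtain $u'$ from $Y$ in the same way. The element $g$ comes from the uniqueness in Theorem~\ref{mukai} over $\overline K$.
\qed

\begin{Lem}\label{g12}
Family $1.10$ is affine.
\end{Lem}
\pf
Put $V=\CC^7$ and $G=\PGL(V)$. Let $U\subset\Gr(3,\Lambda^2V^*)$ be the set of nets with transverse zero locus. A one-parameter subgroup which acts trivially on the zero locus acts by scalars on the stable bundle $\cU$, hence on $V^*=H^0(\cU^*)$. This gives the Faithfulness condition.

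The bundle $\cU$ on $S_X$ extends to $X$, and so do the sections of its dual. The properties which characterize it are open, so the extension restricts to the bundle of Theorem~\ref{mukai} on $X_{\overline K}$. The kernel of $\Lambda^2H^0(\cU^*)\to H^0(\Lambda^2\cU^*)$ has dimension three on both fibers, and so defines $u\in U(\cO)$. The uniqueness of the bundle now gives the Lifting condition.

It remains to show that the complement of $U$ is a hypersurface. Let $\sigma_1,\sigma_2,\sigma_3$ be a basis of a net, and let $A\subset V$ be an isotropic three-dimensional subspace. The differential at $A$ is the map
\[
\mathrm{Hom}(A,V/A)\to(\Lambda^2A^*)^3,\qquad
\psi\mapsto\bigl(\sigma_k(\psi a,b)+\sigma_k(a,\psi b)\bigr)_{k=1,2,3}.
\]
Transversality fails exactly when its image is annihilated by a nonzero $\omega=(\omega_k)\in(\Lambda^2A)^3$. Let $\rho$ be the dimension of the span of the $\omega_k$. Below we choose suitable bases of $A$ and of the net.

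The forms of rank at most $4$ have codimension $3$ in $\Lambda^2V^*$. So the nets containing a nonzero such form make up a hypersurface $D$.
\begin{itemize}
\item If $\rho=1$, take $\omega=(e_1\wedge e_2,0,0)$. Then $e_1,e_2\in\ker\sigma_1$, so the net lies in $D$.
\item If $\rho=2$, take $\omega=(0,e_1\wedge e_2,e_1\wedge e_3)$. Then $e_1\in\ker\sigma_2\cap\ker\sigma_3$. The pencil spanned by $\sigma_2,\sigma_3$ on $V/\CC e_1$ has a degenerate member, so again the net lies in $D$.
\end{itemize}
Conversely, suppose that $\dim\ker\sigma_1\ge3$. This kernel contains a plane $\langle e_1,e_2\rangle$ isotropic for $\sigma_2$ and $\sigma_3$. The four equations $\sigma_k(e_i,\cdot)=0$, with $k=2,3$ and $i=1,2$, have a solution $e_3$ outside this plane. Transversality fails at $\langle e_1,e_2,e_3\rangle$. Hence $D\cap U=\emptyset$.

If $\rho=3$, take $\omega=(e_2\wedge e_3,e_3\wedge e_1,e_1\wedge e_2)$. The condition becomes $\sigma_a(e_b,\cdot)=\sigma_b(e_a,\cdot)$ on $V/A$. Together with isotropy, this imposes $12+9$ independent linear conditions on the $63$-dimensional space of triples $\sigma$. The pairs $(A,[\omega])$ form an irreducible variety of dimension $12+8$. So the triples $(\sigma,A,[\omega])$ with $\rho=3$ form an irreducible variety $I$ of dimension $62$. It suffices to find an isolated point in a fiber of the projection from $I$ to the space of $\sigma$.

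Write $V=A\oplus\langle v_1,\dots,v_4\rangle$, take general $\ell_1,\dots,\ell_4\in\CC^3$, and put $\sigma_a(e_b,v_i)=\ell_{ia}\ell_{ib}$. A map $\psi(e_b)=\sum_i\psi_{ib}v_i$ is in the kernel of the differential exactly when
\[\sum_i\ell_i\otimes(\ell_i\wedge\psi_i)=0.\]
Up to a scalar, the $\ell_i$ satisfy one relation $\sum c_i\ell_i=0$, and all $c_i$ are nonzero. Thus $\ell_i\wedge\psi_i=c_i\eta$ for some $\eta\in\Lambda^2\CC^3$. Then $\eta\wedge\ell_i=0$ for all $i$, so $\eta=0$ and $\psi_i=s_i\ell_i$. The kernel therefore has dimension $4$, and $[\omega]$ is unique. The zero locus has a hypersurface singularity at $A$, with quadratic part
\[\sum_{i<j}s_is_j\sum_a\sigma_a(v_i,v_j)(\ell_i\times\ell_j)_a.\]
The numbers $\sigma_a(v_i,v_j)$ are still free, and we choose them so that this form is $s_1s_2+s_3s_4$. Then the singular point $A$ is isolated, as required.
\qed

\begin{Lem}\label{nine}
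The families $2.20$, $2.21$, $2.22$, $2.24$, $3.5$, $3.8$, $3.10$, $3.12$ and $4.13$ are affine.
\end{Lem}
\pf
A member of $2.24$ is a divisor $\sum x_iq_i(y)=0$ of bidegree $(1,2)$ in $\PP^2\times\PP^2$. It is nonsingular exactly when the three conics $q_i$ have no common zero. Take $G=\PGL_3\times\PGL_3$, and let $U\subset\PP^{17}$ be the complement of the resultant hypersurface. The two contractions embed $X$ and $Y$ as such divisors over $T$, and both conditions of Definition~\ref{affine} follow.

The members of the other families are blow-ups of rational curves on $\PP^3$, $Q$, $V_5$, $\PP^1\times\PP^2$ or $(\PP^1)^3$. We apply Lemma~\ref{extend}, twice if there are two curves. These five threefolds and $\PP^1$ are rigid, so $B$, $B'$ and the curves are trivial over $T$. The map $\phi$ is induced by an isomorphism $B_K\to B'_K$ which respects the curves and the factors. In each case below, the chosen trivializations turn these data into $u$, $u'$ and $g$. The family $\cS$ is the evident blow-up. The Faithfulness condition holds because stabilizers act faithfully on the threefold which is blown up.

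\emph{Family $2.21$.} The curve is a rational normal quartic on $Q$. Fix it in $\PP^4$ and let $G=\PGL_2$ be its automorphism group. Let $U\subset\PP^5$ be the set of nonsingular quadrics containing it.

\emph{Family $2.22$.} The curve is a rational quartic in $\PP^3$, hence a projection of the rational normal quartic. Take $G=\PGL_2$. The centers of projection form the complement $U\subset\PP^4$ of the secant hypersurface.

\emph{Family $3.12$.} We blow up a twisted cubic in $\PP^3$ and a disjoint line. Fix the cubic and take $G=\PGL_2$. The lines disjoint from it form the complement $U$ of a hypersurface in $\Gr(2,4)$.

\emph{Families $3.5$, $3.8$ and $4.13$.} In the first two, the curve is $z\mapsto(h(z),\nu(z))$ in $\PP^1\times\PP^2$. Here $\nu$ is the embedding as a conic, and $h:\PP^1\to\PP^1$ has degree $e=5$ or $4$, respectively. In the third, the curve is $z\mapsto(z,z,h(z))$ in $(\PP^1)^3$, with $e=3$. Take $G=\PGL_2\times\PGL_2$. The maps of degree $e$ form the complement $U\subset\PP^{2e+1}$ of the resultant hypersurface.

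\emph{Family $3.10$.} We blow up two disjoint conics on $Q$, and $G=\mathrm{SO}_5$. Let $P_1,P_2\in\Gr(2,5)$ be the orthogonal complements of their spans. The conics are nonsingular and disjoint exactly when $P_1$, $P_2$ and $P_1+P_2$ are nondegenerate of dimensions $2$, $2$ and $4$. So $U\subset\Gr(2,5)^2$ is the complement of the ample divisor defined by the product of three Gram determinants.

\emph{Family $2.20$.} We blow up a twisted cubic on $V_5$, and $G=\Aut(V_5)=\PGL_2$. Cubics on $V_5$ are known to correspond to lines in $\PP^4$ (see \cite{Sa}), and we need to identify the nonsingular ones. Recall that $V_5\subset\Gr(2,5)$ is the zero locus of a net of skew forms of rank $4$. It is an intersection of quadrics and contains no plane. The kernels of the forms sweep out a projected Veronese surface $R\subset\PP^4$, which contains no line. The net defines a map $\cO_{\PP^4}^{\oplus5}\to\cO_{\PP^4}(1)^{\oplus3}$, which is surjective exactly outside $R$.

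On a line disjoint from $R$, the kernel of this map is an isotropic subbundle of rank $2$ and degree $-3$, which contains the tautological line bundle. It defines a map $\PP^1\to V_5$ of degree $3$. This map is injective, since otherwise the line itself would be isotropic and the map constant. Its image is not planar, so it is a twisted cubic.

Conversely, on a twisted cubic the tautological bundle of $\Gr(2,5)$ is $\cO(-1)\oplus\cO(-2)$. Indeed, a trivial summand would force the cubic into a linear subspace contained in $V_5$. The subbundle $\cO(-1)$ defines a line in $\PP^4$. On this line our map has generic rank $3$ and kernel of degree $-3$, so it is surjective. Hence the line is disjoint from $R$. The two constructions are mutually inverse and work over $T$. So we take for $U$ the set of lines disjoint from $R$, the complement of a hypersurface in $\Gr(2,5)$.
\qed

Finally, we examine the exceptional family $2.23$. Its members are the blow-ups of $Q$ along an elliptic quartic curve, cut out by a hyperplane and a quadric.

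\begin{Prop}\label{223}
A member of $2.23$ is transformable if and only if the hyperplane is tangent to $Q$.
\end{Prop}
\pf
Suppose that the hyperplane of $S_X$ is not tangent, and let $\phi:X\bir Y$ be a birational map. As in the proof of Lemma~\ref{curve}, we have $C=C'$, and both lattices of linear forms map onto the same lattice $H^0(C,M)$ of rank $4$. So the hyperplanes spanned by $C$ and $C'$ are the same $\PP^3_\cO$. The quadrics $B$ and $B'$ cut it in flat families with the same generic fiber, hence in the same quadric $q=0$. By assumption $q$ is nondegenerate over $\cO$.

Completing the square, we can write
\[B=\{q(x_0,\dots,x_3)+x_4^2=0\},\qquad B'=\{q(x'_0,\dots,x'_3)+x_4'^2=0\},\]
where $x'_4=cx_4$ and $x'_i=x_i+b_ix_4$ for $i\le3$, with $b_i,c\in K$. The two equations agree on the hyperplane, so they are equal. This forces $b_i=0$ and $c^2=1$. Thus $B=B'$, and $\phi$ is biregular by Lemma~\ref{ascent}.

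Now suppose that the hyperplane is tangent. Choose coordinates in which $Q$ is $x_0^2+x_1^2+x_2^2+2x_3x_4=0$ and the curve is $x_4=p(x_0,\dots,x_3)=0$. Put
\[B=\{x_0^2+x_1^2+x_2^2+tx_3^2+2x_3x_4=0\}\subset\PP^4_\cO.\]
Let $X$ be the blow-up of $B$ along $x_4=p=0$. It is a Fano fibration with the given special fiber. The reflection
\[[x_0,x_1,x_2,x_3,x_4]\mapsto[x_0,x_1,x_2,x_3+2t^{-1}x_4,-x_4]\]
preserves $B_K$ and fixes the hyperplane $x_4=0$ pointwise. So it lifts to an involution of $X_K$. It is not biregular on $B$, hence its lift is not biregular on $X$.
\qed

\section{Proof of the Main Theorem.}

We use two more known results.

\begin{Thm}[{\cite[Theorem 1.2]{CPS}}]\label{cps}
Every member of the families $(*)$ and $2.23$ has finite automorphism group. Each of the families
\[1.10,\quad 2.20,\quad 2.21,\quad 2.22,\quad 2.24,\quad 3.5,\quad 3.8,\quad 3.10,\quad 3.12,\quad 4.13\]
has a member with infinite automorphism group. In the remaining $53$ families every member has infinite automorphism group.
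\end{Thm}

\begin{Thm}[\cite{AZ}, \cite{BX}]\label{az}
Every member of the families $1.1,\dots,1.8$ and $1.11,\dots,1.14$ is uniformly K-stable. The moduli stack of uniformly K-stable Fano varieties of given dimension and volume is separated.
\end{Thm}

\noindent{\bfseries\itshape Proof of the Main Theorem. }
We first show that each condition is sufficient. If $\Aut(S)$ is infinite, it contains $\mathbb{G}_m$ or $\mathbb{G}_a$. The $K$-point $t^{-1}$ of this subgroup gives a birational self-map of $S\times T$ which is not biregular. Under condition 2, the family is trivial over $\mathbb{A}^1\setminus\{0\}$. Its pull-back to $T$ is thus birational to $S\times T$, with a different special fiber. Condition 3 is sufficient by Proposition~\ref{223}.

Conversely, let $S$ be transformable with finite automorphism group. By Theorem~\ref{cps} it belongs to $(*)$, to $2.23$, or to one of the ten families displayed there. For these ten we get condition 2 from Proposition~\ref{git} and Lemmas~\ref{g12} and~\ref{nine}. For $2.23$ we get condition 3 from Proposition~\ref{223}. It remains to show that every $\phi:X\bir Y$ with fibers in $(*)$ is biregular.

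\emph{Picard number one.} Theorem~\ref{az} covers all these families except $1.9$. No member of $1.9$ has infinite automorphism group. Hence no member satisfies condition 2 either. Indeed, $\mathbb{G}_m$ would act trivially on the central fiber, so it would act with a single weight on the sections of a pluricanonical embedding, and the family would be trivial. Now apply Proposition~\ref{git} and Lemma~\ref{g10}.

\emph{Families $2.2$, $2.6$, $2.8$, $2.18$, $3.1$, $3.2$.} These are extremal conic bundles. The first four have base $\PP^2$ and discriminant of degree $8$, $6$, $6$ and $4$. The last two have base $\PP^1\times\PP^1$ and discriminant of bidegree $(4,4)$ and $(2,5)$. Apply Lemma~\ref{disc}.

\emph{Families $2.4$, $2.9$, $2.12$, $2.15$, $2.25$, $2.13$, $2.17$.} The first five are blow-ups of $\PP^3$ along curves whose degree and genus are $(9,10)$, $(7,5)$, $(6,3)$, $(6,4)$ and $(4,1)$. No nonsingular plane curve has these invariants. The last two are blow-ups of $Q$ along curves with invariants $(6,2)$ and $(5,1)$. These lie in no hyperplane, because a nonsingular curve of degree $d$ on an irreducible quadric surface has genus $(a-1)(b-1)$ with $a+b=d$. So the first part of Lemma~\ref{curve}, applied to the hyperplane class, gives $B=B'$. We conclude by Lemma~\ref{ascent}.

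\emph{Families $2.7$, $3.3$, $3.7$, $4.1$.} Here $S_X$ is the blow-up of the base curve of a pencil in $|D|$, as follows.
\[
\begin{array}{c|cccc}
 &2.7&3.3&3.7&4.1\\ \hline
S_B&Q&\PP^1\times\PP^2&W&(\PP^1)^3\\
D&\cO(2)&\cO(1,2)&\cO(1,1)&\cO(1,1,1)\\
\text{genus}&5&3&1&1
\end{array}
\]
Let $H$ be the hyperplane class of one factor of the ambient product of projective spaces, and let $E$ be the exceptional class. The class $M=f^*D-E$ is nef and $M^2\equiv0$. Hence
\[(f^*H-E)\cdot M\cdot f^*D=(H-D)\cdot D^2<0.\]
So $f^*H-E$ is effective neither on $S_X$ nor on $S_Y$. The first part of Lemma~\ref{curve} now applies to every factor. Thus $B=B'$, and $\phi$ is biregular.

\emph{Family $2.14$.} This is the blow-up of $V_5\subset\PP^6$ along an elliptic quintic, the intersection of two hyperplane sections. By the second part of Lemma~\ref{curve}, with $N=7$ and $s=5$, at least three exponents coincide. On the other hand, $B$ and $B'$ are trivial, and their generic fibers are identified by an element of $\PGL_2(K)$. Up to $\PGL_2(\cO)$ on both sides, this element is $\mathrm{diag}(t^m,1)$. Since $H^0(V_5,\cO(1))=\Sym^6\CC^2$, the seven exponents form an arithmetic progression with difference $m$. Hence $m=0$, so $B=B'$ and $\phi$ is biregular.

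\emph{The remaining families.} Each is the blow-up of a curve on a member of a family already treated:
\[
\begin{array}{c|cccccc}
S_X&2.1&2.3&2.5,\ 2.11&2.10,\ 2.16,\ 2.19&3.4&3.6,\ 3.11\\ \hline
S_B&1.11&1.12&1.13&1.14&2.18&2.25
\end{array}
\]
So $B=B'$, and Lemma~\ref{ascent} finishes the proof.
\qed

\begin{Cor}
The moduli stack of a deformation family of nonsingular Fano threefolds is separated if and only if the family is one of the $41$ in $(*)$. In that case it is a Deligne--Mumford stack, and it has a coarse moduli space which is a separated algebraic space.
\end{Cor}
\pf
The stack is of finite type over $\CC$ with affine diagonal. So the valuative criterion can be tested on $\CC[[t]]$, where it says that no member is transformable. We have just proved this for $(*)$. Every other family has a transformable member, by Theorem~\ref{cps} and Proposition~\ref{223}. The last assertion follows from the finiteness of the automorphism groups and the Keel--Mori theorem.
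\qed

\begin{Cor}
Let $X$ and $Y$ be smooth projective schemes over any discrete valuation ring of residue characteristic zero, whose geometric fibers are Fano threefolds in the families $(*)$. Then every isomorphism between their generic fibers extends to an isomorphism $X\to Y$.
\end{Cor}
\pf
The moduli stacks are defined over $\overline{\mathbb{Q}}$, and their separatedness descends from $\CC$. Apply the valuative criterion after a faithfully flat extension of the ring which contains $\overline{\mathbb{Q}}$.
\qed

\section{Examples.}

The proof of Proposition~\ref{git} reduces condition 2 to a computation with one-parameter subgroups. We give two illustrations.

\begin{Ex}
\textnormal{Let $S$ be the member of $3.5$, $3.8$ or $4.13$ given by a rational function $h$ of degree $e$, as in Lemma~\ref{nine}. Then $S$ is transformable if and only if $h$ has a point of total ramification. Indeed, if $S$ is transformable, then $h$ has a limit of degree $e$ under a nontrivial one-parameter subgroup. In suitable coordinates this limit is $z^e$, and the subgroup acts by $h(z)\mapsto s^{-ew}h(s^wz)$ with $w>0$. The limit can be $z^e$ only if the numerator of $h$ is a scalar multiple of $z^e$. Conversely, if $h$ has a point of total ramification, we may assume that it is a polynomial. Then $h(z)$ and $t^eh(z/t)$ define two Fano fibrations, and the evident birational map between them is not biregular.}
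\end{Ex}

\begin{Ex}
\textnormal{Consider the divisors $X$ and $Y$ in $\PP^2_\cO\times_T\PP^2_\cO$ given by
\[x_0(y_0^2+y_1y_2)+x_1(y_1^2+y_0y_2)+x_2(y_2^2+t^2y_0y_1)=0\]
and
\[x_0(y_0^2+ty_1y_2)+x_1(y_1^2+ty_0y_2)+x_2(y_2^2+y_0y_1)=0.\]
In both cases the three conics have no common zero at $t=0$. So these are Fano fibrations with fibers in $2.24$. Multiplying $x_2$ by $t^2$ and $y_2$ by $t^{-1}$ defines a birational map $X\bir Y$ which is not biregular. Under opposite one-parameter subgroups, the two special fibers degenerate to the same nonsingular threefold $x_0y_0^2+x_1y_1^2+x_2y_2^2=0$. No such nonsingular common degeneration with a $\mathbb{G}_m$-action exists for the involution of Proposition~\ref{223}.}
\end{Ex}

\end{document}
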